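\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Quantum uncertainty relations that depend only on the Hilbert-space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum coherence can break the thermodynamic and kinetic uncertainty relations (TURs and KURs). Their extensions to general Lindblad dynamics contain a correction that depends on the whole dynamics and can make the bound empty. We prove steady-state relations without such a correction. In Hilbert-space dimension $d$, the TUR and the KUR hold for every Hamiltonian up to a factor $\exp(-Cd^{2/3})$, where $C$ is an absolute constant. They also hold up to an explicit factor fixed by the eigenvalues of the steady state. In the other direction, we construct systems that violate both relations by a factor of order $(d/\ln d)^4$, which exceeds the quadratic limit on the precision of reset clocks. The optimal dependence on $d$ lies between these two rates and remains open.
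\end{abstract}

\maketitle

\section{Introduction}

A current through a small system is noisy, and suppressing the noise has a price. For classical Markov jump processes in the steady state, the thermodynamic uncertainty relation (TUR)~\cite{Barato,Gingrich} and the kinetic uncertainty relation (KUR)~\cite{Garrahan,DiTerlizzi} state that
\begin{equation}\label{classical}
\frac{D}{J^2}\ge\frac{2}{\Sigma},\qquad \frac{D}{J^2}\ge\frac1{\cA}.
\end{equation}
Here $J$ and $D$ are the growth rates of the mean and the variance of the observable, $\Sigma$ is the entropy production (EP) rate, and $\cA$ is the rate of jumps, or dynamical activity.

Coherent driving violates both inequalities. Kwon and Lee~\cite{KwonLee} restored them for Lindblad dynamics by multiplying the right-hand sides by $(1+\delta)^2$, where $\delta$ is a two-time correlation along quantum trajectories. Other general relations introduce a different factor of this kind~\cite{Prech,Vu} or add a coherent term to the cost~\cite{Hasegawa,VuSaito,Yunoki}. These corrections must be computed from the full dynamics, and they can make the bound vanish already for a qubit.

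Such relations therefore leave a basic question unanswered: can a system of fixed size violate Eq.~\eqref{classical} by an arbitrarily large factor? Menczel \emph{et al.}~\cite{Menczel} reported minimal values $1.25$, $0.47$ and $0.26$ of $D\Sigma/J^2$ in dimensions $d=2,3,4$. Yao~\cite{Yao} recently proved that the infimum is $O(\ln\ln d/(\ln d)^2)$, and noted that no lower bound in $d$ was known.

Here we show that the answer is no. There is an absolute constant $C$ such that every $d$-dimensional Lindblad system in its steady state obeys
\begin{equation}\label{main}
\frac{D}{J^2}\ge\frac{2\,e^{-Cd^{2/3}}}{\Sigma},\qquad
\frac{D}{J^2}\ge\frac{e^{-Cd^{2/3}}}{\cA}.
\end{equation}
The TUR assumes local detailed balance and a current-type observable. The KUR holds for arbitrary jump operators and counting weights. We also obtain an explicit bound in terms of the eigenvalues of the steady state, Eq.~\eqref{spectral}. Finally, we give systems in which both $D\Sigma/J^2$ and $D\cA/J^2$ are $O((\ln d/d)^4)$.

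\section{Setup}

The dynamics is
\begin{equation}
\dot\rho=\cL\rho=-i[H,\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big),
\end{equation}
and the observable $\mathcal J_t$ adds a real weight $\Lambda_k$ for each jump in channel $k$ up to time $t$. We assume a unique attracting steady state, denoted $\rho$ from now on. The support of $\rho$ is invariant under the jumps and the no-jump evolution. Compressing all operators to it leaves the stationary statistics unchanged, so we may take $\rho>0$. We write $r=\rho^{1/2}$, and matrix elements refer to an eigenbasis of $\rho$ with eigenvalues $p_i$.

To treat both relations at once, we arrange the channels in pairs $(k,k')$ with
\begin{equation}\label{pairs}
L_k=\sqrt{\gamma_k}\,V_k,\qquad V_{k'}=V_k^\dagger,\qquad \Lambda_{k'}=-\Lambda_k,\qquad \gamma_k\ge0,\quad \gamma_k+\gamma_{k'}>0 .
\end{equation}
Local detailed balance means $\gamma_k/\gamma_{k'}=e^{s_k}$, and then $\Sigma=\sum_ks_k\tr(L_k\rho L_k^\dagger)$. An arbitrary counting observable also has the form~\eqref{pairs}: give each channel a partner of rate zero. In both cases $\cA=\sum_k\tr(L_k\rho L_k^\dagger)$.

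With $\zeta(x,y)=(x-y)/(x+y)$, define
\begin{equation}
\mu^k_{ij}=\gamma_kp_j+\gamma_{k'}p_i,\qquad \zeta^k_{ij}=\zeta(\gamma_kp_j,\gamma_{k'}p_i),\qquad
\|F\|_*^2=\frac12\sum_{k,i,j}\mu^k_{ij}|(F_k)_{ij}|^2
\end{equation}
for a family of matrices $F=(F_k)$. Our cost is $\cR=\|\zeta V\|_*^2$, where $\zeta V$ is the entrywise product. In terms of the fluxes $w=|(L_k)_{ij}|^2p_j$ and their reverses $\tilde w=|(L_{k'})_{ji}|^2p_i$,
\begin{equation}\label{cost}
\cR=\frac12\sum_{k,i,j}\frac{(w-\tilde w)^2}{w+\tilde w}\le\cA,\qquad \cR\le\frac12\sum_{k,i,j}w\ln\frac{w}{\tilde w}=\frac\Sigma2 .
\end{equation}
The second bound, for local detailed balance, is the log-mean inequality. In its last equality the terms with $\ln p_i$ cancel, because $[H,\rho]$ has zero diagonal and hence the fluxes into and out of each level balance. It is thus enough to bound $D\cR/J^2$ from below for $J\neq0$.

Set
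\begin{equation}
M=\sum_k\Lambda_kL_k^\dagger L_k,\qquad \eta=\sum_k\Lambda_kL_k\rho L_k^\dagger-J\rho,\qquad D_0=\sum_k\Lambda_k^2\tr(L_k\rho L_k^\dagger),
\end{equation}
so that $J=\tr(\rho M)$ and $\tr\eta=0$. The standard expression for the variance rate~\cite{Landi} is
\begin{equation}\label{Ddef}
D=D_0+2\int_0^\infty\!dt\,\tr(Me^{\cL t}\eta)=D_0+2\tr(X\eta),\qquad X=\int_0^\infty\!dt\,e^{\cL^\dagger t}(M-J).
\end{equation}
Below, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the Hilbert--Schmidt and operator norms. The letter $C$ denotes absolute constants that may change from line to line.

\section{Derivation of uncertainty relations without correction terms}

\subsection{General framework}

For any matrix $B$, introduce
\begin{equation}
u(B)=\cL^\dagger B+M-J,\qquad \Gamma_k(B)=\Lambda_kV_k+[B,V_k],\qquad g_k(B)=\sqrt{\gamma_k}\,\Gamma_k(B)\,r,\qquad (\partial B)_k=[B,L_k]\,r .
\end{equation}
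Families carry the inner product $\langle F,G\rangle=\sum_k\tr(F_k^\dagger G_k)$ and its norm $\|\cdot\|$. The Hermitian operator $X$ solves the Poisson equation $u(X)=0$. Appendix~\ref{app:sum} shows that $D=\|g(X)\|^2$, a known type of formula~\cite{Guta,Narula}.

For Hermitian $B$ we have $\Gamma_{k'}=-\Gamma_k^\dagger$, so $\|g(B)\|=\|\Gamma(B)\|_*$. We also have $u(B)=i[H,B]-J+\frac12\sum_k\gamma_k(V_k^\dagger\Gamma_k+\Gamma_k^\dagger V_k)$. Symmetrizing in $k\leftrightarrow k'$ gives, for Hermitian $T$,
\begin{equation}\label{pairing}
\tr[Tu(B)]=i\tr(T[H,B])-J\tr T+\frac12\Re\sum_k\tr\big[(\gamma_kV_kT-\gamma_{k'}TV_k)^\dagger\,\Gamma_k(B)\big].
\end{equation}
Take $T=\rho$. The left side vanishes, and $j_k\equiv\gamma_kV_k\rho-\gamma_{k'}\rho V_k$ has entries $\mu^k_{ij}\zeta^k_{ij}(V_k)_{ij}$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{CS}
\big|J-i\tr(\rho[H,B])\big|\le\sqrt{\cR}\,\|g(B)\|,\qquad \big|\tr(\rho[H,B])\big|\le\sqrt{\cR}\,\|[B,V]\|_* ,
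\end{equation}
where the second inequality is the first with all $\Lambda_k=0$.

With $B=X$, the Hamiltonian term in Eq.~\eqref{CS} is a quantum correction of the usual kind. To remove it, we look for other operators $B$ whose norm $\|g(B)\|$ is still controlled by $D$. For $0<\lambda<1$, let
\begin{equation}
(X_\lambda)_{ij}=\frac{p_iX_{ij}}{\lambda p_i+(1-\lambda)p_j}.
\end{equation}
These operators obey an exact sum rule (Appendix~\ref{app:sum}):
\begin{equation}\label{sumrule}
D=\lambda\|g(X_\lambda)\|^2+(1-\lambda)\|g(X_{1-\lambda})\|^2 .
\end{equation}

Superposing the $X_\lambda$ allows us to filter the matrix elements of $X$. Let $F(a)$ be a function in the Hardy space of the half-plane $\Re a>0$, real for $a>0$, with $F(1)=1$. Its norm is $\|F\|^2=(4\pi)^{-1}\int|F(iy)|^2dy$. Define $(X^F)_{ij}=F(\sqrt{p_j/p_i})X_{ij}$. Appendix~\ref{app:filter} shows that, for every Hermitian $T$,
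\begin{align}
\|g(X^F)\|&\le\|F\|\sqrt D,\label{filter1}\\
\big|\tr[Tu(X^F)]\big|&\le2\|F\|\sqrt D\,\sup_\lambda\|\partial A_\lambda\|,\qquad (A_\lambda)_{ij}=\frac{T_{ij}}{\lambda p_i+(1-\lambda)p_j}.\label{filter2}
\end{align}
Thus $X^F$ has a controlled norm and still solves the Poisson equation approximately.

Now divide the levels into groups, keeping equal eigenvalues together. Let $\mathcal S$ be the set of distinct numbers $\sqrt{p_i/p_j}$ with $i$ and $j$ in different groups, and put
\begin{equation}\label{Bdef}
\cB=\prod_{s\in\mathcal S,\ s<1}\Big(\frac{1-s}{1+s}\Big)^4,\qquad
\beta(a)=\prod_{s\in\mathcal S}\frac{(a-s)(1+s)}{(a+s)(1-s)} .
\end{equation}
The function $\beta$ vanishes on $\mathcal S$. Since $\mathcal S$ is closed under $s\mapsto1/s$, it also satisfies $\beta(1)=1$, $\beta(1/a)=\beta(a)$ and $|\beta(iy)|^2=1/\cB$.

\subsection{Bound from the spectrum of the steady state}

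Take the groups to be the eigenspaces of $\rho$, and call the resulting product $\cB(\rho)$. Choose $F(a)=2\beta(a)/(1+a)$, for which $\|F\|^2=1/\cB(\rho)$. Then $X^F$ keeps exactly the entries of $X$ with $p_i=p_j$. It is Hermitian and commutes with $\rho$, so the Hamiltonian term in Eq.~\eqref{CS} vanishes. Equation~\eqref{filter1} gives
\begin{equation}\label{spectral}
\frac{D}{J^2}\ge\frac{\cB(\rho)}{\cR}.
\end{equation}
For a qubit, $\cB(\rho)=[(\sqrt{p_1}-\sqrt{p_2})/(\sqrt{p_1}+\sqrt{p_2})]^4$ when $p_1\ne p_2$.

\subsection{Bound from the dimension}

Equation~\eqref{spectral} degenerates when two eigenvalues approach each other, so nearby levels need a different treatment. Consider any grouping in which $p_i/p_j\le\kappa$ within each group. We prove
\begin{equation}\label{master}
\frac{D}{J^2}\ge\frac{\cB}{C\,(d\kappa)^4\,\cR},
\end{equation}
and then optimize the grouping.

Choose $F(a)=4a\beta(a)/(1+a)^2$, for which $\|F\|^2=2/\cB$ and $F(1/a)=F(a)$. Then $\bar X=X^F$ is Hermitian and block diagonal with respect to the groups. Equation~\eqref{filter1} gives $\|g(\bar X)\|^2\le\bar D\equiv2D/\cB$. It remains to bound $\tr(\rho[H,\bar X])$, although we know nothing about the size of $H$.

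The tool is a decomposition of commutators, proved in Appendix~\ref{app:comm}. To each pair $(Y_1,Y_2)$ of Hermitian matrices of size at most $d$ one can assign traceless Hermitian matrices $P,Q$ with
\begin{equation}\label{comm1}
[Y_1,Y_2]=[Y_1,P]+[Y_2,Q],\qquad \|P\|_2^2+\|Q\|_2^2\le\|Y_2\|_2^2 .
\end{equation}
They do not change when a multiple of the identity is added to $Y_1$. For a second pair $(Y_1',Y_2')$ of size at most $d$ and any rectangular matrix $V$,
\begin{equation}\label{comm2}
\|PV-VP'\|_2,\ \|QV-VQ'\|_2\le2d^2N(V),\qquad N(V)^2=\sum_{m=1,2}\|Y_mV-VY_m'\|_2^2 .
\end{equation}

Fix once and for all a real $C^2$ function $f$ supported in $[1,2]$ with $\int f(x)x^{-2}dx=1$. Then $\rho=\int_0^\infty f(t\rho)\,dt/t^2$. Apply Eq.~\eqref{comm1} to the pair $(\bar X,f(t\rho))$ in each block, and call the resulting block-diagonal matrices $P_t,Q_t$. Integration over $t$ gives
\begin{equation}\label{decomp}
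[\bar X,\rho]=[\bar X,T]+[\rho,Z],\qquad T=\int_0^\infty P_t\frac{dt}{t^2},\qquad Z_{ij}=\int_0^\infty f[tp_i,tp_j]\,(Q_t)_{ij}\frac{dt}{t},
\end{equation}
where $f[x,y]=(f(x)-f(y))/(x-y)$ and $f[x,x]=f'(x)$. Both $T$ and $Z$ are Hermitian, and $\tr T=0$. Let $A_\lambda$ be built from this $T$ as in Eq.~\eqref{filter2}. Appendix~\ref{app:est} shows that
\begin{equation}\label{est}
\|W\|_\infty\le C\sqrt d\,\kappa^{3/2},\qquad \|[W,V]\|_*\le Cd^2\kappa^2\big(\sqrt{\bar D}+\sqrt\cR\big)\qquad\text{for }W=Z\text{ and }W=A_\lambda .
\end{equation}

Multiplying Eq.~\eqref{decomp} by $H$ and taking the trace gives
\begin{equation}
\tr(\rho[H,\bar X])=\tr(T[H,\bar X])-\tr(\rho[H,Z]).
\end{equation}
The last term is at most $\sqrt\cR\,\|[Z,V]\|_*$ in modulus, by Eq.~\eqref{CS}. For the first term we use Eq.~\eqref{pairing} with $B=\bar X$. Its left side is bounded by Eq.~\eqref{filter2}, together with $\|\partial A_\lambda\|\le\sqrt2\,\|[A_\lambda,V]\|_*$. To bound its sum over $k$, write $T=(S\rho+\rho S)/2$ with $S=A_{1/2}$. Then
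\begin{equation}
2(\gamma_kV_kT-\gamma_{k'}TV_k)=\gamma_k[V_k,S]\rho+\gamma_{k'}\rho[V_k,S]+Sj_k+j_kS .
\end{equation}
The first two terms have entries $\mu^k_{ij}[V_k,S]_{ij}$. For the other two, note that $S$ is block diagonal and that $\mu^k_{ij}$ varies by at most a factor $\kappa$ when $i$ and $j$ each stay in one group. The last term of Eq.~\eqref{pairing} is therefore bounded by $\big(\|[S,V]\|_*+2\sqrt{\kappa\cR}\,\|S\|_\infty\big)\sqrt{\bar D}$.

Inserting Eq.~\eqref{est} in these three bounds and returning to Eq.~\eqref{CS}, we find
\begin{equation}
|J|\le Cd^2\kappa^2(\bar D+\cR).
\end{equation}
This holds for every choice of weights. Replacing $\Lambda_k$ by $\theta\Lambda_k$ multiplies $J$ by $\theta$ and $\bar D$ by $\theta^2$, and leaves $\cR$ fixed. Optimizing over $\theta>0$ proves Eq.~\eqref{master}.

We now choose the groups. Let $E_i=-\ln p_i$ and $\ell(\omega)=\ln\coth(|\omega|/4)$. Then $-\ln\cB\le4\sum\ell(E_j-E_i)$, where the sum runs over the pairs with $E_i<E_j$ in different groups. The function $U(x)=\sum_i\sqrt{\ell(x-E_i)}$ has integral $c_0d$, with $c_0=\int_{\mathbb R}\sqrt\ell<\infty$.

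Tile the real line with intervals of length $d^{2/3}$. In the $n$th interval, pick a point $x_n$ at which $U$ is at most its mean over that interval. Then $\sum_nU(x_n)\le c_0d^{1/3}$. Let each group consist of the levels between two consecutive points $x_n$, so that we may take $\kappa=e^{2d^{2/3}}$. Since $\ell$ decreases with $|\omega|$, a pair with $E_i<x_n<E_j$ has $\ell(E_j-E_i)\le\sqrt{\ell(x_n-E_i)\,\ell(E_j-x_n)}$. The pairs separated by $x_n$ thus contribute at most $U(x_n)^2/4$ to the sum, and
\begin{equation}
-\ln\cB\le\sum_nU(x_n)^2\le c_0^2\,d^{2/3}.
\end{equation}
Equation~\eqref{master} becomes $D\cR/J^2\ge e^{-Cd^{2/3}}$. With Eq.~\eqref{cost}, this proves Eq.~\eqref{main}.

The same bounds hold at finite times in an averaged form. Add uncounted channels $\sqrt{p_i/\tau}\,|i\rangle\langle j|$ for all $i,j$, which reset the system to $\rho$ at rate $1/\tau$. They are of the form~\eqref{pairs} with $w=\tilde w$, so $\rho$, $J$ and $\cR$ do not change. Their only effect on Eq.~\eqref{Ddef} is a factor $e^{-t/\tau}$ in the first integral. In the original system, $\mathrm{Var}(\mathcal J_t)$ has initial slope $D_0$ and second derivative $2\tr(Me^{\cL t}\eta)$. Two integrations by parts then give
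\begin{equation}\label{finite}
\frac1{\tau^2}\int_0^\infty dt\,e^{-t/\tau}\,\mathrm{Var}(\mathcal J_t)\ge e^{-Cd^{2/3}}\frac{J^2}{\cR}\qquad\text{for every }\tau>0 .
\end{equation}
The resets make $\rho$ attracting, so Eq.~\eqref{finite} holds in any stationary state, unique or not.

\section{Application to driven systems and clocks}

\subsection{Comparing with earlier works}

The relations of Refs.~\cite{KwonLee,Prech,Vu,Hasegawa,VuSaito,Yunoki} use the dynamics of a given model, and for that model they can be tighter than ours. Several of them, including those of Ref.~\cite{KwonLee}, also cover transients. Equation~\eqref{main} adds a positive bound that is uniform over all models of a given size. In particular, it applies to the class of driven thermal devices studied in Refs.~\cite{Menczel,Yao}. Earlier correction-free relations for Lindblad dynamics restrict the Hamiltonian, for example to $H=0$~\cite{Narula} or to the case where each jump changes the energy by a fixed amount~\cite{Nishiyama}.

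The choice $B=X$ in Eq.~\eqref{CS} gives $D/J^2\ge(1+\psi)^2/\cR$ with $\psi=-i\tr(\rho[H,X])/J$. This is the $\psi$-KUR of Ref.~\cite{Prech}, with $\cA$ replaced by the smaller cost $\cR$. It matters that $\cR$ resolves transitions between the eigenvectors of $\rho$. No bound like Eq.~\eqref{main} holds for the channel-resolved pseudo EP $\Sigma^{\rm ps}$ of Ref.~\cite{KwonLee}, since that work exhibits a qubit with $D\Sigma^{\rm ps}/J^2\to0$.

Several ingredients of the proof have precedents. The denominators in $X_\lambda$ are those of monotone quantum metrics~\cite{Petz}, and related integral representations are known for the Dirichlet forms of detailed-balanced generators~\cite{Rouze}. A product similar to $\cB$ occurs in Green's error bound for the reduction of linear systems~\cite{Green}. The construction behind Eq.~\eqref{comm1} is a linearized form of the Kempf--Ness minimization~\cite{KempfNess}.

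\subsection{Examples}

Consider first the driven qubit of Refs.~\cite{Menczel,KwonLee}, with $H=\Delta\sigma_x$, emission rate $\gamma(n+1)$ and absorption rate $\gamma n$. The observable is the net number of emissions. As $\Delta\to0$, the lower bound of Ref.~\cite{KwonLee} on $D\Sigma/2J^2$ tends to zero. The bound from Eq.~\eqref{spectral} tends to $(\sqrt{n+1}-\sqrt n)^8>0$.

At $n=0$, put $v=\Delta^2/\gamma^2$. The steady state and cumulants listed in Ref.~\cite{KwonLee} give
\begin{equation}
\frac{D\cA}{J^2}=1-\frac{24v}{(1+8v)^2},\qquad \cB(\rho)=\frac1{(1+16v)^2},\qquad 1+\psi=\frac{\partial\ln J}{\partial\ln\gamma}=\frac{8v-1}{8v+1}.
\end{equation}
The largest violation, $D\cA/J^2=1/4$, occurs at $v=1/8$. There the $\psi$-KUR gives the bound $0$, and Eq.~\eqref{spectral} gives $1/9$.

Our second example is a degenerate parametric oscillator~\cite{Collett}, truncated to $d$ levels and read out with a local oscillator of real amplitude $\alpha$. Let $b=\sum_{m=1}^{d-1}\sqrt m\,|m-1\rangle\langle m|$, $x=b+b^\dagger$ and $y=b-b^\dagger$. Choose $\omega>0$ and $0<\varepsilon\le1$ with $\tanh(\omega/2)<\varepsilon$, and define $z\in(0,1)$ by $2\varepsilon z/(1+z^2)=\tanh(\omega/2)$. The model has one pair of channels:
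\begin{equation}\label{model}
V_+=V_-^\dagger=\alpha+\frac{zx+y}2,\quad \gamma_\pm=\frac{1\pm\varepsilon}2,\quad \Lambda_\pm=\pm1,\quad
iH=\frac{z^2-1}{8}\tanh\frac\omega2\,(b^2-b^{\dagger2})+\frac{\alpha\varepsilon}2y .
\end{equation}
Appendix~\ref{app:ex} shows that $\rho\propto e^{-\omega b^\dagger b}$, $J=\varepsilon\alpha^2+O(1)$ and $\cA=\alpha^2+O(1)$ as $\alpha\to\infty$. For $\omega=6\ln d/d$, fixed $\varepsilon$ and large $d$, it also shows that
\begin{equation}\label{quartic}
\lim_{\alpha\to\infty}D/\alpha^2\le z^4+O(d^{-4})=O\big((\ln d/d)^4\big).
\end{equation}

At $\varepsilon=1/2$ the EP rate is $\Sigma=J\ln3$. Taking $\alpha$ large and combining with Eq.~\eqref{main}, we obtain, for large $d$,
\begin{equation}\label{sandwich}
e^{-Cd^{2/3}}\le\inf\frac{D\Sigma}{J^2},\ \inf\frac{D\cA}{J^2}\le C\Big(\frac{\ln d}{d}\Big)^4 ,
\end{equation}
where the infima run over $d$-dimensional systems. For even $d$, the upper bound on $D\Sigma/J^2$ also holds in the narrower thermal class of Ref.~\cite{Yao}, whose jumps are ladder operators of a bare Hamiltonian (Appendix~\ref{app:ladder}). It improves both the rate $\ln\ln d/(\ln d)^2$ proved there and the power $d^{-4/3}$ found for the ring clock of Ref.~\cite{Meier}.

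At $\varepsilon=1$ the model is a clock with a single jump operator and Fano factor $D/J=O((\ln d/d)^4)$. A clock that resets to the same state at each tick has $J/D=O(d^2)$~\cite{YangRenner}, and this exponent is attainable~\cite{Woods}. Our clock exceeds that limit because its ticks are correlated. A fourth power of the system size also appears in the Heisenberg limit for laser coherence~\cite{Baker}.

Finally, for $d=2$ and $\varepsilon=1$ we have $z=\tanh(\omega/4)$, $\cB(\rho)=z^4$, and
\begin{equation}\label{qubit}
\lim_{\alpha\to\infty}\frac{D\cA}{J^2}=z^4+\frac{(1-z^2)^3}{1+z^2}.
\end{equation}
Equation~\eqref{spectral} is thus saturated up to third order in $1-z^2$. In particular, the exponent $4$ in Eq.~\eqref{Bdef} cannot be lowered.

\section{Summary and outlook}

We have shown that a finite Hilbert space limits the violation of the TUR and the KUR, however strong the coherent drive and however widely the rates are spread. The proof uses the sum rule~\eqref{sumrule} to separate distant eigenvalues of the steady state, and the decomposition~\eqref{comm1} to handle nearby ones.

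We have not evaluated the constant $C$, and the gap in Eq.~\eqref{sandwich} is wide. If $p_{\max}/p_{\min}$ is bounded by a power of $d$, Eq.~\eqref{master} with a single group already gives a polynomial lower bound. Whether a polynomial bound holds for all steady states is the main question left open. It would also be useful to extend Eq.~\eqref{finite} to a fixed observation time and to transient dynamics.

\appendix

\section{Detailed proof of the sum rule and the filter bounds}

\subsection{Derivation of Eq.~\eqref{sumrule}}\label{app:sum}

For any matrices $A,B$, direct expansion gives
\begin{equation}
\sum_k[A,L_k]^\dagger[B,L_k]=\cL^\dagger(A^\dagger B)-A^\dagger\cL^\dagger B-(\cL^\dagger A^\dagger)B .
\end{equation}
Averaging in $\rho$ removes the first term on the right. Hence
\begin{align}
\langle\partial A,\partial B\rangle&=-\tr(\rho A^\dagger\cL^\dagger B)-\tr[A^\dagger\cL(B\rho)],\\
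\langle\partial A,g(0)\rangle&=\tr(A^\dagger\eta)-\tr[\rho A^\dagger(M-J)],
\end{align}
where the second line is again a direct expansion. In particular, $\|\partial B\|^2=-2\Re\tr(\rho B^\dagger\cL^\dagger B)$. Since $g(B)=g(0)+\partial B$ and $\|g(0)\|^2=D_0$, we obtain
\begin{align}
\langle\partial A,g(B)\rangle&=\tr\big[A^\dagger\big(\eta-u(B)\rho-\cL(B\rho)\big)\big],\label{I1}\\
\|g(B)\|^2&=D_0+2\Re\tr(B^\dagger\eta)-2\Re\tr[\rho B^\dagger u(B)].\label{I2}
\end{align}
Equations~\eqref{I2} and~\eqref{Ddef} give $\|g(X)\|^2=D$.

Write $u_\lambda=u(X_\lambda)$ and $g_\lambda=g(X_\lambda)$. Comparing matrix elements shows that
\begin{equation}\label{rel}
X_\lambda\rho=\rho X_{1-\lambda}^\dagger,\qquad \lambda X_\lambda+(1-\lambda)X_{1-\lambda}^\dagger=X,\qquad \lambda u_\lambda+(1-\lambda)u_{1-\lambda}^\dagger=0 .
\end{equation}
The third relation follows from the second, because $u$ is affine and $u(B^\dagger)=u(B)^\dagger$.

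Now add Eq.~\eqref{I2} for $X_\lambda$ and $X_{1-\lambda}$ with weights $\lambda$ and $1-\lambda$. The terms with $\eta$ sum to $2\tr(X\eta)$. By the first relation in Eq.~\eqref{rel}, $\Re\tr(\rho X_{1-\lambda}^\dagger u_{1-\lambda})=\Re\tr(\rho X_\lambda^\dagger u_{1-\lambda}^\dagger)$. The terms with $u$ therefore cancel by the third relation. This proves Eq.~\eqref{sumrule}.

\subsection{Derivation of Eqs.~\eqref{filter1} and~\eqref{filter2}}\label{app:filter}

Integrate Eq.~\eqref{sumrule} against the symmetric probability measure $d\lambda/[\pi\sqrt{\lambda(1-\lambda)}]$. This gives
\begin{equation}\label{avg}
\int_0^1\|g_\lambda\|^2d\nu=D,\qquad d\nu=\frac2\pi\sqrt{\frac{\lambda}{1-\lambda}}\,d\lambda ,
\end{equation}
where $\nu$ is also a probability measure. Put $k_x(\lambda)=x/(\lambda x+1-\lambda)$, so that $(X_\lambda)_{ij}=k_{p_i/p_j}(\lambda)X_{ij}$. The average of $1/(\lambda x+1-\lambda)$ in the symmetric measure is $x^{-1/2}$. Partial fractions then yield
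\begin{equation}
\int k_xk_{x'}\,d\nu=\frac{2}{x^{-1/2}+x'^{-1/2}} .
\end{equation}

The right side is the reproducing kernel $2/(a+a')$ of our Hardy space at $a=x^{-1/2}$ and $a'=x'^{-1/2}$. Project $F$ onto the span of the kernels at the finitely many points $\sqrt{p_j/p_i}$, and replace each kernel by the corresponding $k_x$. The two families have the same Gram matrix, so we obtain a function $\varphi$ with
\begin{equation}
\int|\varphi|^2d\nu\le\|F\|^2,\qquad \int\varphi\,k_{p_i/p_j}\,d\nu=F\big(\sqrt{p_j/p_i}\big).
\end{equation}
Thus $X^F=\int\varphi X_\lambda d\nu$. Moreover $\int\varphi\,d\nu=1$, because $k_1=1$ and $F(1)=1$. Since $g$ and $u$ are affine, $g(X^F)=\int\varphi g_\lambda d\nu$ and $u(X^F)=\int\varphi u_\lambda d\nu$. Equation~\eqref{filter1} follows from Eq.~\eqref{avg} by the Cauchy--Schwarz inequality.

Next, take Eq.~\eqref{I1} for the pair $(A,X_\lambda)$ and its complex conjugate for the pair $(A^\dagger,X_{1-\lambda})$. In their difference, the terms with $\eta$ cancel, and so do those with $\cL$ by Eq.~\eqref{rel}. Using Eq.~\eqref{rel} once more,
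\begin{equation}
(1-\lambda)\big[\langle g_{1-\lambda},\partial A^\dagger\rangle-\langle\partial A,g_\lambda\rangle\big]=\tr\big[\big(\lambda A^\dagger\rho+(1-\lambda)\rho A^\dagger\big)u_\lambda\big].
\end{equation}
For $A=A_\lambda$ we have $A^\dagger=A_{1-\lambda}$, and the right side equals $\tr(Tu_\lambda)$. The sum rule gives $(1-\lambda)\|g_{1-\lambda}\|\le\sqrt D$. Hence
\begin{equation}
|\tr(Tu_\lambda)|\le\big(\sqrt D+\|g_\lambda\|\big)\sup_{\lambda'}\|\partial A_{\lambda'}\| .
\end{equation}
Integrating against $|\varphi|\,d\nu$ proves Eq.~\eqref{filter2}.

\section{Detailed proof of the commutator estimates}

\subsection{Derivation of Eqs.~\eqref{comm1} and~\eqref{comm2}}\label{app:comm}

Consider the following equation for a Hermitian matrix $\Xi$:
\begin{equation}\label{KN}
[Y_1,[Y_1,\Xi]]+[Y_2,[Y_2,\Xi]]=i[Y_1,Y_2].
\end{equation}
The map on the left is self-adjoint. Its kernel consists of the matrices that commute with $Y_1$ and $Y_2$, and these are orthogonal to $i[Y_1,Y_2]$. So a solution exists, and
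\begin{equation}
P=i[\Xi,Y_1],\qquad Q=i[\Xi,Y_2]
\end{equation}
do not depend on which solution is used. They are given by a matrix pseudoinverse, so they are measurable functions of $(Y_1,Y_2)$. They are traceless, Hermitian, and unchanged by a shift of $Y_1$.

Equation~\eqref{KN} is the first relation in Eq.~\eqref{comm1}. Multiplying it by $\Xi$ and taking the trace gives $\|P\|_2^2+\|Q\|_2^2=\tr(PY_2)$, which implies the second.

We next bound $\Xi$. Work in its eigenbasis, with eigenvalues $\xi_a$, and put $c_{ab}=|(Y_1)_{ab}|^2+|(Y_2)_{ab}|^2$. Let $\Pi$ project onto the eigenvalues above a gap in the spectrum of $\Xi$. The trace of Eq.~\eqref{KN} against $\Pi$ gives
\begin{equation}
2\sum_{a\in\Pi,\,b\notin\Pi}(\xi_a-\xi_b)\,c_{ab}=i\tr(\Pi[Y_1,Y_2])\le\sum_{a\in\Pi,\,b\notin\Pi}c_{ab}.
\end{equation}
Either the gap is at most $1/2$, or all these $c_{ab}$ vanish. In the second case $\Pi$ commutes with $Y_1$ and $Y_2$, and we can close the gap by subtracting a multiple of $\Pi$ from $\Xi$. After adding a multiple of the identity, we may therefore assume $\|\Xi\|_\infty\le(d-1)/4$. Choose $\Xi'$ for the second pair in the same way.

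On the space of rectangular matrices $V$, which has dimension at most $d^2$, define the self-adjoint maps
\begin{equation}
a_mV=Y_mV-VY_m',\qquad \xi V=\Xi V-V\Xi',\qquad \cK=a_1^2+a_2^2 .
\end{equation}
Then $N(V)=\|\cK^{1/2}V\|_2$ and $\|\xi\|_\infty\le(d-1)/2$. Passing from a pair of matrices to such a map preserves commutators. Equation~\eqref{KN} for the two pairs therefore becomes
\begin{equation}
\cK\xi+\xi\cK=2\sum_{m=1,2}a_m\xi a_m+i[a_1,a_2].
\end{equation}

The matrix element of the right side between $V'$ and $V$ has modulus at most $(2\|\xi\|_\infty+1)N(V')N(V)\le d\,N(V')N(V)$. So the right side equals $\cK^{1/2}G\cK^{1/2}$ for some $G$ with $\|G\|_\infty\le d$, and hence $\|G\|_2\le d^2$. In an eigenbasis of $\cK$ with eigenvalues $e_l$,
\begin{equation}
\sqrt{e_l}\,\xi_{ln}=\frac{e_l}{e_l+e_n}\,G_{ln}\sqrt{e_n},
\end{equation}
where the fraction is read as zero if $e_l=e_n=0$. The fraction lies in $[0,1]$, so $N(\xi V)\le\|G\|_2N(V)\le d^2N(V)$.

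Finally, $PV-VP'=i[\xi,a_1]V$ and $QV-VQ'=i[\xi,a_2]V$. Each has norm at most $\|\xi\|_\infty N(V)+N(\xi V)\le2d^2N(V)$. This proves Eq.~\eqref{comm2}.

\subsection{Derivation of Eq.~\eqref{est}}\label{app:est}

Both $Z$ and $A_\lambda$ have the form
\begin{equation}
W_{ij}=\int_0^\infty h(tp_i,tp_j)\,(W_t)_{ij}\frac{dt}t .
\end{equation}
For $Z$, take $W_t=Q_t$ and $h(x,y)=f[x,y]$. For $A_\lambda$, take $W_t=P_t$ and $h(x,y)=1/(\lambda x+(1-\lambda)y)$.

By Eq.~\eqref{comm1}, each block of $W_t$ has Hilbert--Schmidt norm at most $C\sqrt d$. The block vanishes unless $tp_i\in[1,2]$ for some level $i$ in its group. This confines $t$ to a set of $dt/t$-measure at most $\ln(2\kappa)$, on which all the $tp_i$ of the group lie in $[1/\kappa,2\kappa]$. We may therefore clip both arguments of $h$ to that interval without changing $W$. The clipped kernels satisfy
\begin{equation}\label{hLip}
|h|\le C\kappa,\qquad |h(x,y)-h(x',y')|\le C\kappa\big(|\zeta(x,x')|+|\zeta(y,y')|\big),
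\end{equation}
uniformly in $\lambda$. To see this, note that clipping does not increase $|\zeta|$. On the interval, changing $x$ to $x'$ changes the first kernel by at most $\frac12\sup|f''|\,|x-x'|$, where $|x-x'|\le4\kappa|\zeta(x,x')|$. It changes the second by at most $\kappa|x-x'|/\max(x,x')\le2\kappa|\zeta(x,x')|$. The argument $y$ is treated in the same way.

It follows that $\|W\|_\infty\le C\sqrt d\,\kappa\ln(2\kappa)$. Since $\ln(2\kappa)\le C\sqrt\kappa$, this is the first bound in Eq.~\eqref{est}.

For the second bound, fix a channel $k$ and two groups $I,I'$. In this paragraph and the next two, $V$, $\Gamma$ and $\zeta$ denote the $(I,I')$ blocks of $V_k$, $\Gamma_k(\bar X)$ and $\zeta^k$. We claim that
\begin{equation}\label{block}
\|W_IV-VW_{I'}\|_2\le Cd^2\kappa\ln(2\kappa)\big(\|\Gamma\|_2+\|\zeta V\|_2\big).
\end{equation}
If $\gamma_k\gamma_{k'}=0$, then $|\zeta_{ij}|=1$, and the claim follows from the bound on $\|W\|_\infty$.

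Otherwise, substitute $t\to\gamma_{k'}t$ in the integral for $W_I$ and $t\to\gamma_kt$ in that for $W_{I'}$. Put $x_i=\gamma_{k'}tp_i$ for $i\in I$ and $y_j=\gamma_ktp_j$ for $j\in I'$, so that $|\zeta(x_i,y_j)|=|\zeta_{ij}|$. Let $W_1$ be the $I$ block of $W_{\gamma_{k'}t}$ and $W_2$ the $I'$ block of $W_{\gamma_kt}$. The $(i,j)$ entry of the integrand of $W_IV-VW_{I'}$ is
\begin{equation}
\begin{split}
h(x_i,y_j)(W_1V-VW_2)_{ij}&+\sum_{l\in I}\big[h(x_i,x_l)-h(x_i,y_j)\big](W_1)_{il}V_{lj}\\
&-\sum_{l\in I'}V_{il}\big[h(y_l,y_j)-h(x_i,y_j)\big](W_2)_{lj}.
\end{split}
\end{equation}
By Eq.~\eqref{hLip}, the two brackets are bounded by $C\kappa|\zeta_{lj}|$ and $C\kappa|\zeta_{il}|$. Each sum therefore defines a matrix of Hilbert--Schmidt norm at most $C\kappa\sqrt d\,\|\zeta V\|_2$.

For the first term, apply Eq.~\eqref{comm2} to the pairs $(\bar X_I+\Lambda_k,f(\gamma_{k'}t\rho_I))$ and $(\bar X_{I'},f(\gamma_kt\rho_{I'}))$. The shift by $\Lambda_k$ does not change $W_1$. Because $f$ is Lipschitz and supported in $[1,2]$, we have $|f(x)-f(y)|\le C|\zeta(x,y)|$ for all $x,y>0$. Hence $N(V)\le\|\Gamma\|_2+C\|\zeta V\|_2$. The integrand vanishes outside a set of $dt/t$-measure $2\ln(2\kappa)$, and Eq.~\eqref{block} follows.

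Within the block, $\mu^k_{ij}$ varies by at most a factor $\kappa$. Inserting these weights in Eq.~\eqref{block} thus costs a factor $\sqrt\kappa$. Squaring and summing over blocks and channels gives
\begin{equation}
\|[W,V]\|_*\le Cd^2\kappa^{3/2}\ln(2\kappa)\big(\|g(\bar X)\|+\sqrt\cR\big),
\end{equation}
which implies the second bound in Eq.~\eqref{est}.

\section{Detailed calculations of the examples}

\subsection{Truncated parametric oscillator}\label{app:ex}

In Eq.~\eqref{model}, the term $\alpha\varepsilon y/2$ in $iH$ cancels the dependence of $\cL$ on $\alpha$. With $q=e^{-\omega}$, the generator is
\begin{align}
\cL B&=\gamma_\downarrow bBb^\dagger+\gamma_\uparrow b^\dagger Bb+\gamma_2(bBb+b^\dagger Bb^\dagger)+KB+BK^\dagger,\\
K&=-\tfrac12(\gamma_\downarrow b^\dagger b+\gamma_\uparrow bb^\dagger)-\gamma_2\frac{b^2+qb^{\dagger2}}{1+q}.
\end{align}
Here $\gamma_{\downarrow,\uparrow}=(1+z^2\pm2\varepsilon z)/4$ and $\gamma_2=(z^2-1)/4$, and the definition of $z$ gives $\gamma_\uparrow=q\gamma_\downarrow$.

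For $r\propto q^{b^\dagger b/2}$, the relation $br=q^{1/2}rb$ holds exactly in the truncated space. It implies $Kr=rK^\dagger$ and
\begin{equation}
\cL(rBr)=r(\cL^\dagger B)r .
\end{equation}
Taking $B=1$ shows that $\rho=r^2$, once normalized, is stationary. The same identity shows that $\cL^\dagger$ is self-adjoint for the inner product $(A,B)=\tr(rA^\dagger rB)$.

If $\cL^\dagger B=0$, then $\|\partial B\|=\|\partial B^\dagger\|=0$ by Appendix~\ref{app:sum}. So $B$ commutes with $V_+$ and $V_+^\dagger$, hence with $b$ and $b^\dagger$, and is a multiple of the identity. Thus $-\cL^\dagger$ is positive definite on the orthogonal complement of the identity, and $\rho$ is attracting.

As $\alpha\to\infty$ at fixed $d$, we have $D_0=\cA=\alpha^2+O(1)$, $J=\varepsilon\alpha^2+O(1)$ and $M-J=\alpha\varepsilon zx+O(1)$. Furthermore,
\begin{equation}
\eta=\frac\alpha2\big(\varepsilon z\{x,\rho\}+[y,\rho]\big)+O(1)=-\frac\alpha2(1-z^2)\sinh\frac\omega2\;rxr+O(1),
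\end{equation}
where we used $\{x,\rho\}=2\cosh(\omega/2)\,rxr$ and $[y,\rho]=-2\sinh(\omega/2)\,rxr$. Equation~\eqref{Ddef} and the Cauchy--Schwarz inequality now give
\begin{equation}\label{var}
\lim_{\alpha\to\infty}\frac D{\alpha^2}=1-\varepsilon z(1-z^2)\sinh\frac\omega2\;\big(x,(-\cL^\dagger)^{-1}x\big)\le1-\varepsilon z(1-z^2)\sinh\frac\omega2\;\frac{(x,x)^2}{(x,-\cL^\dagger x)} .
\end{equation}

Without truncation, $[b,b^\dagger]=1$ gives $-\cL^\dagger x=\frac12\tanh(\omega/2)\,x$ and $(x,x)=1/\sinh(\omega/2)$. The last member of Eq.~\eqref{var} would then equal $1-(1-z^2)(1+z^2)=z^4$.

Truncation affects the two inner products in three ways. It changes the normalization of $\rho$ by a factor $1-q^d$. It removes the geometric tails of the sums. It also changes the entries of $\cL^\dagger x$ next to the diagonal by $O(d^{3/2})$, but only among the top three levels, whose populations are $O(q^d)$.

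For $\omega=6\ln d/d$, both untruncated inner products are bounded below by a positive constant. Each thus acquires a relative error $O(d^2q^d)=O(d^{-4})$. Since $z=O(\omega)$ at fixed $\varepsilon$, Eq.~\eqref{quartic} follows.

For $d=2$, one has $-\cL^\dagger x=x/2$ and $(x,x)=1/\cosh(\omega/2)$ exactly. At $\varepsilon=1$, the equality in Eq.~\eqref{var} gives $1-4z^2(1-z^2)/(1+z^2)$, which is Eq.~\eqref{qubit}.

\subsection{Realization with ladder operators}\label{app:ladder}

Fix the model~\eqref{model} with $\varepsilon=1/2$ and large $\alpha$, and attach a qubit. Use the jump operators $\sqrt{2\gamma_+}\,\sigma_-\otimes V_+$ and $\sqrt{2\gamma_-}\,\sigma_+\otimes V_-$, and the Hamiltonian $1\otimes H+\Omega\,\sigma_x\otimes1$. The jumps are ladder operators of the bare Hamiltonian $\sigma_+\sigma_-\otimes1$ at inverse temperature $\ln3$. This system therefore belongs to the thermal class of Ref.~\cite{Yao} in dimension $2d$, with the rest of the Hamiltonian acting as the drive.

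Include a counting field in the adjoint generator. As $\Omega\to\infty$, the eigenvalues that stay bounded converge to those of its compression to the kernel of $[\sigma_x\otimes1,\,\cdot\,]$. This kernel is spanned by the operators $1\otimes B$ and $\sigma_x\otimes B$. On the first family, the compression is the counting generator of the model~\eqref{model}. On the second, it is the no-jump generator of that model, which is strictly decaying because $\sum_kL_k^\dagger L_k>0$ for large $\alpha$.

For large $\Omega$ there is thus a single simple eigenvalue near zero. It converges to that of the model~\eqref{model}, uniformly for small complex counting fields. Its first two derivatives converge as well. Hence $J$, $D$ and $\Sigma=J\ln3$ tend to their values in that model.

\end{document}
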